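\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sfH}{\mathsf{H}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Stochastic Differential Games with Private Information on Both Sides and the Existence of Their Value}
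\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider zero-sum stochastic differential games with random coefficients in which the controls are public and both players keep receiving private information. The two information flows are arbitrary filtrations. The model includes the partially observed game in which each player sees only a private noisy measurement of a diffusion whose drift and volatility are controlled by both. Earlier existence results for the value rest on dynamic programming over a space of beliefs and need a special information structure. We prove that the upper and lower values of the games played along a time grid converge to a common limit as the mesh vanishes, with no Isaacs condition. Under an Isaacs condition, the continuous-time game has a value, equal to this limit. For finite action sets and running payoffs of bounded variation, the error is of the order of the square root of the mesh, and this order is optimal. The proof approximates the random payoff uniformly over the controls and then lets each player imitate an optimal strategy of a finite game.
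\end{abstract}

{\bf Mathematics Subject Classification (2020):} 91A15, 91A23, 91A27, 49N70, 93E11

{\bf Keywords:} stochastic differential game, asymmetric information, partial observation, random coefficients, vanishing stage duration, approachability

\section{Introduction}
Let $(\Omega,\sF,\{\sF_t\}_{t\ge0},\bP)$ satisfy the usual conditions and let $W$ be an $m$-dimensional $\{\sF_t\}$-Wiener process. The filtration may be larger than that of $W$. The private information of players I and II is given by two subfiltrations $\{\sG^1_t\}$ and $\{\sG^2_t\}$ of $\{\sF_t\}$, on which nothing is assumed. A further Wiener process $B$, independent of $\sF$, is observed by neither player.

Fix $T\in(0,\infty)$ and nonempty compact metric spaces $\Theta$ and $\Gamma$. Player I chooses a $\Theta$-valued control $\theta$, player II chooses a $\Gamma$-valued control $\gamma$, and the state in $\bR^d$ follows
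\begin{equation}\label{state}
\left\{
\begin{split}
&dX_t=b(t,X_t,\theta_t,\gamma_t)\,dt+\sigma(t,X_t)\,dW_t+\bar\sigma(t,X_t,\theta_t,\gamma_t)\,dB_t,\quad 0\le t\le T;\\
&X_0=\xi,
\end{split}
\right.
\end{equation}
where $\xi$ is $\sF_0$-measurable. Player II pays player I the amount
\begin{equation}\label{payoff}
J=E\left[\Lambda\left(\Phi(X_T)+\int_0^Tf(t,X_t,\theta_t,\gamma_t)\,dt\right)\right],
\end{equation}
where
\[
\Lambda=\exp\left\{\int_0^Th'(t,X_t)\,dW_t-\frac12\int_0^T|h(t,X_t)|^2\,dt\right\}.
\]
All the coefficients may depend on $\omega\in\Omega$, and they need only be measurable in $(\omega,t)$. Two cases are of particular interest.

\medskip\noindent
\textit{General information flows.} With $h=0$ and $\bar\sigma=0$, this is a game with random coefficients in which the players see different parts of the randomness. For instance, each may observe some components of $W$, or a private process correlated with that of the opponent.

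\medskip\noindent
\textit{Partial observation on both sides.} Take $\sigma=0$, split $W=(Y^1,Y^2)$ and $h=(h^1,h^2)$, and let $\{\sG^i_t\}$ be generated by $Y^i$. By Girsanov's theorem, under the probability with density $\Lambda$ we have
\begin{equation}\label{partial}
\left\{
\begin{split}
dX_t&=b(t,X_t,\theta_t,\gamma_t)\,dt+\bar\sigma(t,X_t,\theta_t,\gamma_t)\,dB_t,\\
dY^i_t&=h^i(t,X_t)\,dt+d\tilde W^i_t,\qquad i=1,2,
\end{split}
\right.
\end{equation}
with independent Wiener processes $B,\tilde W^1,\tilde W^2$. This is the two-player form of the standard partially observed control problem \cite{FP}.

\medskip
Each player observes the past control of the opponent and may randomize in order to hide information. Denote by $\cA$ and $\cM$ the sets of nonanticipative random strategies with delay for players I and II (Definition \ref{def-strategy}). The lower and upper values are
\begin{equation}\label{values}
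\underline V=\sup_{\alpha\in\cA}\inf_{\beta\in\cM}J(\alpha,\beta),\qquad
\overline V=\inf_{\beta\in\cM}\sup_{\alpha\in\cA}J(\alpha,\beta).
\end{equation}
For a partition $\pi$ of $[0,T]$ with mesh $|\pi|$, we write $\underline V_\pi$ and $\overline V_\pi$ for the corresponding quantities when both players move simultaneously at the points of $\pi$ and hold their actions in between.

Our main result, Theorem \ref{thm-main}, states that for bounded coefficients which are Lipschitz in $x$ and continuous in the controls,
\[
\lim_{|\pi|\to0}\underline V_\pi=\lim_{|\pi|\to0}\overline V_\pi=:V,
\]
and that $\underline V=\overline V=V$ under an Isaacs condition. Neither nondegeneracy nor a Markov property is required. Theorem \ref{thm-rate} adds the sharp rate $|V_\pi-V|\le C\sqrt{|\pi|}$ for a class of games with finite action sets.

When the players share the same information, the value is obtained by dynamic programming and viscosity solutions; see Fleming and Souganidis \cite{FS}, Buckdahn and Li \cite{BL}, and, for random coefficients, Qiu and Zhang \cite{QZ} and Buckdahn, Li and Li \cite{BLL}. Games without the Isaacs condition are treated along partitions in \cite{BLQ,Sorin}, and a recent result on symmetric incomplete information is \cite{Wu}. The theory of asymmetric information starts with the repeated games of Aumann and Maschler \cite{AM} and Mertens and Zamir \cite{MZ}. Cardaliaguet \cite{Card} and Cardaliaguet and Rainer \cite{CR} proved the existence of the value for deterministic and stochastic differential games in which the private information is received once, at the initial time. Correlated types, a continuum of types, and the absence of the Isaacs condition are covered in \cite{OB}, \cite{CJQ} and \cite{BQRX}, respectively.

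The closest works are those in which information arrives over time. Cardaliaguet, Rainer, Rosenberg and Vieille \cite{CRRV} obtained the limit value when one player observes a finite Markov chain, and also in a two-sided model with independent finite chains. Gensbittel \cite{G16,G19} studied a model with one more informed player and the continuous-time form of the one-sided game. Gensbittel and Rainer \cite{GR} proved that the value exists when one player observes a Brownian motion and the other observes only the controls. All of these proofs use an equation on a space of beliefs. In \eqref{partial} there is no comparable reduction to a belief about $X$: each player must also estimate the estimate of the other, and so on. This difficulty was already met in the early work on stochastic pursuit games \cite{Willman}. To the best of our knowledge, the existence of the value has remained open for \eqref{partial}, for the two-sided form of \cite{GR}, and for general pairs of filtrations. For stopping games, general filtrations were handled by De Angelis, Merkulov and Palczewski \cite{DMP}.

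Our starting point is the method of Qiu and Zhang \cite[Lemma 2.1 and Section 6.2]{QZ}. They replace a game with measurable random coefficients by one that depends on finitely many Wiener increments, with an error that is uniform over the controls, and they enclose the unknown value between two bounds built from the simpler game. We follow this plan for a problem they do not consider. Their simpler game is solved by Markovian partial differential equations, which are not available here. We use the approximation instead to make the payoff a pathwise, weakly continuous function of the controls. Restricted to a grid and to finitely many actions, such a game has a saddle point for any information structure. The main step is then to show that each player can secure almost this value in the original game. The player runs a private simulation of the finite game, and chooses both the real action and the action of a \emph{fictitious opponent} so that the two plays stay close. Private information enters only through the moves made in the simulation. The fictitious opponent therefore has an admissible strategy, and no belief has to be computed. The steering rule combines the control with a guide of Krasovskii and Subbotin \cite{KS} with Blackwell's approachability \cite{Blackwell}.

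We note the limits of the result. The controls must be public, and they do not enter $h$ or $\sigma$. Thus they act on the volatility only through the unobserved noise, and on the observations only through the state. The controlled public volatility of \cite{CR} and the exactly observed controlled chains of \cite{CRRV,G19} are not included. We also do not characterize $V$ by a partial differential equation.

Section 2 contains the definitions and assumptions. In Section 3 we approximate the payoff. Section 4 treats the finite games and proves the mimicking result. The existence of the value and the rate of convergence are established in Section 5. Two standard theorems are recalled in the Appendix.

\section{Preliminaries}

Let $\cU$ and $\cV$ be the spaces of classes of measurable maps from $[0,T)$ to $\Theta$ and $\Gamma$. They are Polish spaces for convergence in measure. Put $\cC=\cU\times\cV$ and write $c=(\theta,\gamma)$ for its elements. We denote by $\cB(\cdot)$ the Borel $\sigma$-algebra, by $\sP$ the predictable $\sigma$-algebra of $\{\sF_t\}$, and by a prime the transpose.

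The players hold random devices $\zeta_1$ and $\zeta_2$, uniform on $[0,1]$. We realize $\omega$, $\zeta_1$, $\zeta_2$ and $B$ on a product space, with the usual augmentation of the filtration generated by $\sF_t$, $\zeta_1$, $\zeta_2$ and $(B_s)_{s\le t}$. The symbol $E$ denotes the expectation on this space. A uniform variable can be split measurably into finitely many independent ones, so a device may equally be taken to be a vector of independent uniform variables.

\begin{defn}\label{def-strategy}
A \emph{strategy} of player I is a map $\alpha:\Omega\times[0,1]\times\cV\to\cU$ for which there is a partition $0=t_0<\dots<t_N=T$ with the following property. For $t_k<t\le t_{k+1}$, the restriction of $\alpha(\omega,\zeta,\gamma)$ to $[0,t)$ is $\sG^1_t\otimes\cB([0,1])\otimes\cB(\cV)$-measurable, and it depends on $\gamma$ only through $\gamma|_{[0,t_k)}$. The set of strategies is $\cA$.

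We write $\alpha\in\cA_\pi$ if this holds with the partition $\pi$, and on each $[t_k,t_{k+1})$ the control is a constant that is $\sG^1_{t_k}\otimes\cB([0,1])\otimes\cB(\cV)$-measurable. The sets $\cM$ and $\cM_\pi$ for player II are defined in the same way with $\{\sG^2_t\}$.
\end{defn}

Given $(\alpha,\beta)\in\cA\times\cM$, induction over the union of the two partitions shows that
\[
\theta=\alpha(\omega,\zeta_1,\gamma),\qquad \gamma=\beta(\omega,\zeta_2,\theta)
\]
has a unique solution $c^{\alpha,\beta}$, called the \emph{outcome}. It is a function of $(\omega,\zeta_1,\zeta_2)$ alone, and its restriction to $[0,t)$ is $\sF_t\otimes\cB([0,1]^2)$-measurable. It therefore has a predictable version, which we insert in \eqref{state} and \eqref{payoff} to define $J(\alpha,\beta)$. The numbers $\underline V_\pi$ and $\overline V_\pi$ are given by \eqref{values} with $\cA_\pi$ and $\cM_\pi$ in place of $\cA$ and $\cM$.

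\medskip\noindent
\textbf{(A1)} The coefficients $b,\sigma,\bar\sigma,h,f$ are measurable with respect to the product of $\sP$ and the Borel sets of their other arguments, and $\Phi$ is $\sF_T\otimes\cB(\bR^d)$-measurable. For some $L>0$, all of them are bounded by $L$ and $L$-Lipschitz in $x$. They are continuous in $(\theta,\gamma)$.

\medskip
Let $\cH$ be the closed linear subspace of $C(\Theta\times\Gamma)$ spanned by the constants and by the functions
\[
b^i(\omega,t,x,\cdot,\cdot),\qquad (\bar\sigma\bar\sigma')^{ij}(\omega,t,x,\cdot,\cdot),\qquad f(\omega,t,x,\cdot,\cdot),
\]
for all $(\omega,t,x)$ and $i,j$. The next condition is used only for the game in continuous time.

\medskip\noindent
\textbf{(A2)} (Isaacs condition) For every $\psi\in\cH$,
\[
\min_{\theta\in\Theta}\max_{\gamma\in\Gamma}\psi(\theta,\gamma)=\max_{\gamma\in\Gamma}\min_{\theta\in\Theta}\psi(\theta,\gamma).
\]

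\begin{rmk}
Condition \textbf{(A2)} is stronger than the pointwise Isaacs condition, since it involves averages over different scenarios. Averaged conditions are customary when the state is not known; compare \cite{CJQ}. It holds if each of $b$, $\bar\sigma\bar\sigma'$ and $f$ is the sum of a term free of $\gamma$ and a term free of $\theta$. By Theorem \ref{thm-sion}, it also holds if $\Theta$ and $\Gamma$ are compact convex sets and these coefficients are affine in each control.
\end{rmk}

\section{Regular payoffs and an approximation of the game}

Let $\varphi$ be a continuous map from $\Theta\times\Gamma$ to a separable Hilbert space $\sfH$, with $|\varphi|\le1$. It defines a continuous pseudometric on $\cC$,
\begin{equation}\label{rho}
\varrho(c,\tilde c)=\sup_{t\in[0,T]}\left|\int_0^t\big(\varphi(c_s)-\varphi(\tilde c_s)\big)\,ds\right|.
\end{equation}

\begin{defn}
A function $\Psi:\Omega\times\cC\to\bR$ is a \emph{regular payoff} if it is bounded and $\sF\otimes\cB(\cC)$-measurable, and $\Psi(\omega,\cdot)$ is uniformly continuous for $\varrho$ for each $\omega$.
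\end{defn}

For the game \eqref{state}--\eqref{payoff} we choose a dense sequence $(\varphi_j)_{j\ge1}$ in the unit ball of $\cH$ and take
\begin{equation}\label{phi}
\sfH=\ell^2,\qquad \varphi=(2^{-j}\varphi_j)_{j\ge1}.
\end{equation}
Then $\langle z,\varphi\rangle\in\cH$ for every $z\in\ell^2$. This choice is in force in the present section.

\begin{lem}\label{lem-weak}
Let $\psi\in L^1(0,T;\cH)$. If $\varrho(c^n,\tilde c^n)\to0$, then
\[
\int_0^T\big(\psi(t)(c^n_t)-\psi(t)(\tilde c^n_t)\big)\,dt\to0.
\]
\end{lem}
\begin{proof}
For $\psi=1_{[r,s)}\varphi_j$, the integral is bounded in absolute value by $2^{j+1}\varrho(c^n,\tilde c^n)$. These functions span a dense subspace of $L^1(0,T;\cH)$. For general $\psi$, the integral is bounded by $2\|\psi\|_{L^1(0,T;\cH)}$ uniformly in $n$. The assertion follows.
\end{proof}

The next result plays the role of \cite[Lemma 2.1]{QZ}. The controls are correlated with $\omega$, so an estimate for each deterministic control would not suffice. We need a single pathwise functional that works for all outcomes.

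\begin{thm}\label{thm-approx}
Let \textbf{(A1)} hold. For each $\eps>0$ there is a regular payoff $\Psi$ such that
\begin{equation}\label{approx}
\big|J(\alpha,\beta)-E\,\Psi(\omega,c^{\alpha,\beta})\big|\le\eps\qquad\text{for all }(\alpha,\beta)\in\cA\times\cM.
\end{equation}
\end{thm}

\begin{proof}
Write $c=c^{\alpha,\beta}$. No constant below depends on $(\alpha,\beta)$.

\textbf{Step 1.} We reduce to a bounded terminal payoff. Add to the state two coordinates starting from zero,
\[
d\ell_t=h'(t,X_t)\,dW_t-\tfrac12|h(t,X_t)|^2\,dt,\qquad dy_t=f(t,X_t,c_t)\,dt.
\]
For $M>0$ set
\[
G(\omega,x,\ell,y)=e^{\ell\wedge M}\big(\Phi(\omega,x)+(y\wedge LT)\vee(-LT)\big).
\]
This function is bounded and Lipschitz in $(x,\ell,y)$, uniformly in $\omega$. Since $E\Lambda^2\le e^{L^2T}$,
\[
|J-E\,G(X_T,\ell_T,y_T)|\le L(1+T)\,E\big[\Lambda1_{\{\Lambda>e^M\}}\big]\le L(1+T)e^{L^2T-M}.
\]
Fix $M$ so that the right side is at most $\eps/2$. The enlarged state solves an equation of the form \eqref{state} with bounded Lipschitz coefficients. The entries of its drift and of its matrix $\bar\sigma\bar\sigma'$ still belong to $\cH$. From now on, $X,\xi,b,\sigma,\bar\sigma,d$ refer to the enlarged system.

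\textbf{Step 2.} We pass to finitely many time steps. Let $N\ge1$ and $r_k=kT/N$. Take a countable, locally finite, continuous partition of unity $(\chi_l)$ on $\bR^d$, with $\chi_l$ supported in the ball of radius $1/N$ about a point $a_l$. Put
\[
\sigma^N(t,x)=\sum_l\chi_l(x)\sigma(t,a_l).
\]
Then $\sigma^N$ is bounded uniformly in $N$, and $|\sigma^N-\sigma|\le C/N$. Define $X^N_0=\xi$ and, for $t\in[r_k,r_{k+1}]$,
\[
X^N_t=X^N_{r_k}+\int_{r_k}^tb(s,X^N_{r_k},c_s)\,ds+\int_{r_k}^t\sigma^N(s,X^N_{r_k})\,dW_s+\int_{r_k}^t\bar\sigma(s,X^N_{r_k},c_s)\,dB_s.
\]
Boundedness of the coefficients gives $E|X^N_t-X^N_{r_k}|^2\le C/N$ on this interval. Only the space variable has been frozen, so the Lipschitz condition and It\^o's isometry yield
\[
E|X^N_t-X_t|^2\le C\int_0^tE|X^N_s-X_s|^2\,ds+\frac CN,\qquad t\in[0,T].
\]
By Gronwall's inequality we can fix $N$ such that $|E\,G(X_T)-E\,G(X^N_T)|\le\eps/2$.

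\textbf{Step 3.} We write $E\,G(X_T^N)$ in pathwise form. For $x\in\bR^d$ and a deterministic $\bar c\in\cC$, set
\begin{gather*}
D_k(\omega,x,\bar c)=\int_{r_k}^{r_{k+1}}b(\omega,s,x,\bar c_s)\,ds,\qquad
S_k(\omega,x,\bar c)=\int_{r_k}^{r_{k+1}}\bar\sigma\bar\sigma'(\omega,s,x,\bar c_s)\,ds,\\
I_k(\omega,x)=\sum_l\chi_l(x)\left(\int_{r_k}^{r_{k+1}}\sigma(s,a_l)\,dW_s\right)(\omega),
\end{gather*}
with fixed finite versions of these countably many stochastic integrals. The functions $D_k,S_k,I_k$ are measurable in $\omega$ and continuous in the other variables.

The variables $\chi_l(X^N_{r_k})$ are known at time $r_k$, and only finitely many of them are nonzero on each event $\{|X^N_{r_k}|\le R\}$. Hence the $dW$-integral over $[r_k,r_{k+1}]$ in Step 2 equals $I_k(\omega,X^N_{r_k})$. The whole path $c$ is a function of $(\omega,\zeta_1,\zeta_2)$, which is independent of $B$. Hence, given $(\omega,\zeta_1,\zeta_2)$ and $(B_s)_{s\le r_k}$, the $dB$-integral over $[r_k,r_{k+1}]$ is centered Gaussian with covariance $S_k(\omega,X^N_{r_k},c)$.

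For $e=(e_0,\dots,e_{N-1})\in(\bR^d)^N$, define $x_k=x_k(\omega,\bar c,e)$ by $x_0=\xi(\omega)$ and
\begin{equation}\label{chain}
x_{k+1}=x_k+D_k(\omega,x_k,\bar c)+I_k(\omega,x_k)+S_k(\omega,x_k,\bar c)^{1/2}e_k.
\end{equation}
Let $\mathcal N$ be the standard Gaussian law on $(\bR^d)^N$, and put
\[
\Psi(\omega,\bar c)=\int G\big(\omega,x_N(\omega,\bar c,e)\big)\,\mathcal N(de).
\]
This function is bounded and jointly measurable. Given $(\omega,\zeta_1,\zeta_2)$, the chain $(X^N_{r_k})_k$ has the law of $(x_k(\omega,c,\cdot))_k$ under $\mathcal N$. Thus $E\,G(X^N_T)=E\,\Psi(\omega,c)$, and \eqref{approx} holds.

\textbf{Step 4.} We check that $\Psi$ is regular. Fix $\omega$ and $e$, and let $\varrho(c^n,\tilde c^n)\to0$. Denote by $x^n_k$ and $\tilde x^n_k$ the corresponding solutions of \eqref{chain}. They are bounded in $n$, because $D_k$ and $S_k$ are bounded and $I_k(\omega,\cdot)$ is continuous.

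We show by induction that $x^n_k-\tilde x^n_k\to0$. This is clear for $k=0$; assume it for $k$. Every subsequence has a further subsequence along which $x_k^n$ and $\tilde x_k^n$ converge to the same point $x$. The entries of $b(\omega,\cdot,x,\cdot)$ and $\bar\sigma\bar\sigma'(\omega,\cdot,x,\cdot)$ are bounded measurable $\cH$-valued functions of time. The Lipschitz condition and Lemma \ref{lem-weak} therefore give, along this subsequence,
\[
D_k(\omega,x^n_k,c^n)-D_k(\omega,\tilde x^n_k,\tilde c^n)\to0,\qquad
S_k(\omega,x^n_k,c^n)-S_k(\omega,\tilde x^n_k,\tilde c^n)\to0.
\]
The function $I_k(\omega,\cdot)$ is continuous, and the square root is uniformly continuous on bounded sets of nonnegative matrices. Hence $x^n_{k+1}-\tilde x^n_{k+1}\to0$ along this subsequence, and so along the whole sequence.

Dominated convergence in $e$ now gives $\Psi(\omega,c^n)-\Psi(\omega,\tilde c^n)\to0$, which is the required uniform continuity.
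\end{proof}

\section{Finite games and a mimicking result}

In this section, $\varphi$ is any map as in \eqref{rho}, and $\Psi$ is a bounded measurable function on $\Omega\times\cC$.

\subsection{A class of finite games}

Fix a partition $\pi_0=\{0=t_0<\dots<t_N=T\}$ and nonempty finite sets $\Theta_0\subset\Theta$ and $\Gamma_0\subset\Gamma$. In the \emph{finite game} $(\pi_0,\Theta_0,\Gamma_0)$, a strategy of player I is a family of maps
\[
\alpha_k(\omega,\zeta_1,\gamma_0,\dots,\gamma_{k-1})\in\Theta_0,\qquad 0\le k<N,
\]
with $\alpha_k$ measurable for $\sG^1_{t_k}\otimes\cB([0,1])$. Strategies of player II are defined symmetrically. We identify a sequence of actions with a step control, so that the payoff is $E\,\Psi(\omega,c^{\alpha,\beta})$. Only the sets of dates and actions are finite; the information is not discretized.

The next lemma is proved by a standard combination of the sequence form \cite{vS} with weak compactness \cite{MS}.

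\begin{lem}\label{lem-finite}
There are $w\in\bR$ and strategies $\alpha^0,\beta^0$ of the finite game such that
\[
E\,\Psi(\omega,c^{\alpha,\beta^0})\le w\le E\,\Psi(\omega,c^{\alpha^0,\beta})
\]
for all strategies $\alpha,\beta$ of the finite game.
\end{lem}

\begin{proof}
Write $\theta_{0:k}=(\theta_0,\dots,\theta_k)$. A \emph{plan} of player I is a family of $[0,1]$-valued variables
\[
p_k(\theta_{0:k};\gamma_{0:k-1})\in L^2(\Omega,\sG^1_{t_k},\bP),\qquad 0\le k<N,
\]
indexed by the sequences of actions, such that, with $p_{-1}=1$,
\begin{equation}\label{plan}
\sum_{\theta_k\in\Theta_0}p_k(\theta_{0:k};\gamma_{0:k-1})=p_{k-1}(\theta_{0:k-1};\gamma_{0:k-2})\quad\text{a.s.}
\end{equation}
The plans form a nonempty, bounded, closed and convex subset of a Hilbert space. This set is therefore weakly compact. The same holds for the plans $q$ of player II.

A strategy $\alpha$ induces a plan: let $p_k(\theta_{0:k};\gamma_{0:k-1})$ be the Lebesgue measure of the set of $\zeta_1$ for which $\alpha$ answers $\gamma_{0:k-1}$ with $\theta_{0:k}$. Conversely, every plan is induced by a strategy. Indeed, split $\zeta_1$ into $N$ independent uniform variables, and use the $k$-th of them to draw $\theta_k$ with probabilities $p_k/p_{k-1}$. Where these ratios do not form a probability vector, play a fixed action. By \eqref{plan}, the induced plan equals $p$ almost surely.

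The outcome equals a given pair $(\theta,\gamma)$ of sequences exactly when $\alpha$ answers $\gamma$ with $\theta$ and $\beta$ answers $\theta$ with $\gamma$. As $\omega,\zeta_1,\zeta_2$ are independent,
\[
E\,\Psi(\omega,c^{\alpha,\beta})=\sum_{\theta,\gamma}E\Big[p_{N-1}(\theta_{0:N-1};\gamma_{0:N-2})\,q_{N-1}(\gamma_{0:N-1};\theta_{0:N-2})\,\Psi(\omega,\theta,\gamma)\Big].
\]
The right side is affine and weakly continuous in each of $p$ and $q$ separately. Theorem \ref{thm-sion} gives a saddle point, and we take strategies that induce it.
\end{proof}

\subsection{Aiming rules}

For $z\in\sfH$, consider the auxiliary one-shot game with payoff $\langle z,\varphi\rangle$, in which $\theta$ \emph{minimizes} and $\gamma$ \emph{maximizes}. We write $\varphi(\mu,\gamma)$ and $\varphi(\theta,\nu)$ for the integrals of $\varphi$ against probability measures $\mu$ on $\Theta$ and $\nu$ on $\Gamma$. By Theorem \ref{thm-sion}, this game has a value in mixed actions,
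\[
H(z)=\min_\mu\max_{\gamma\in\Gamma}\langle z,\varphi(\mu,\gamma)\rangle=\max_\nu\min_{\theta\in\Theta}\langle z,\varphi(\theta,\nu)\rangle.
\]
Since $|\varphi|\le1$, the function $H$ is $1$-Lipschitz.

For $\eta\ge0$, we call $(\Theta_0,\Gamma_0)$ an \emph{$\eta$-net} if each $\theta\in\Theta$ admits $\theta^0\in\Theta_0$ with $\sup_\gamma|\varphi(\theta,\gamma)-\varphi(\theta^0,\gamma)|\le\eta$, and the same holds with the roles of $\Theta$ and $\Gamma$ exchanged. By uniform continuity, finite $\eta$-nets exist for every $\eta>0$.

Moving an optimal mixed action onto an $\eta$-net changes the auxiliary payoff by at most $\eta|z|$. Theorem \ref{thm-select} therefore gives Borel maps $z\mapsto\mu(z)$ and $z\mapsto\nu(z)$, with values in the probabilities on $\Theta_0$ and $\Gamma_0$, such that
\begin{align}
\langle z,\varphi(\mu(z),\gamma)\rangle&\le H(z)+\eta|z|\qquad\text{for all }\gamma\in\Gamma,\label{aim1}\\
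\langle z,\varphi(\theta,\nu(z))\rangle&\ge H(z)-\eta|z|\qquad\text{for all }\theta\in\Theta.\label{aim2}
\end{align}
Consider also the condition
\begin{equation}\label{isaacs}
\min_{\theta\in\Theta}\max_{\gamma\in\Gamma}\langle z,\varphi(\theta,\gamma)\rangle=\max_{\gamma\in\Gamma}\min_{\theta\in\Theta}\langle z,\varphi(\theta,\gamma)\rangle\qquad\text{for all }z\in\sfH.
\end{equation}
If it holds, both sides equal $H(z)$, and we take $\mu(z)$ to be a Dirac mass. Replacing $z$ by $-z$ shows that \eqref{isaacs} is symmetric in the two players. For the choice \eqref{phi}, it follows from \textbf{(A2)}.

\subsection{A mimicking result}

\begin{thm}\label{thm-mimic}
Let $(\Theta_0,\Gamma_0)$ be a finite $\eta$-net, and let $\alpha^0$ be a strategy of player I in the finite game $(\pi_0,\Theta_0,\Gamma_0)$. For every partition $\pi$, there is a $\Theta_0$-valued strategy $\alpha\in\cA_\pi$ with the following property.

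Let $\beta\in\cM_\pi$; if \eqref{isaacs} holds, let $\beta\in\cM$ be arbitrary. Then there is a $\cC$-valued random variable $\hat c$ such that:

\smallskip\noindent
(i) $(\omega,\hat c)$ has the same law as $(\omega,c^{\alpha^0,\hat\beta})$ for some strategy $\hat\beta$ of player II in the finite game;

\smallskip\noindent
(ii) $E\big[\varrho(c^{\alpha,\beta},\hat c)^2\big]\le16T^2\eta+144T(|\pi|+|\pi_0|)$.

\smallskip\noindent
The same statement holds with the players exchanged.
\end{thm}

\begin{proof}
Write $\pi=\{s_j\}$ and $\pi_0=\{t_k\}$. Neither partition is assumed to refine the other.

\textbf{Step 1.} We construct $\alpha$. Split $\zeta_1$ into independent uniform variables $\zeta^0$, $\kappa=(\kappa_j)$ and $\lambda=(\lambda_k)$. Besides the real control $\theta$, player I produces a fictitious pair $\hat c=(\hat\theta,\hat\gamma)$ of step controls on $\pi_0$, and keeps track of
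\begin{equation}\label{z}
z_t=\int_0^t\big(\varphi(\theta_s,\gamma_s)-\varphi(\hat\theta_s,\hat\gamma_s)\big)\,ds.
\end{equation}
The rules are as follows.
\begin{itemize}
\item[(a)] At time $s_j$, use $\kappa_j$ to draw $\theta_j$ with law $\mu(z_{s_j})$, and play it on $[s_j,s_{j+1})$.
\item[(b)] At time $t_k$, use $\lambda_k$ to draw $\hat\gamma_k$ with law $\nu(z_{t_k})$. This is the value of $\hat\gamma$ on $[t_k,t_{k+1})$.
\item[(c)] At time $t_k$, set $\hat\theta_k=\alpha^0_k(\omega,\zeta^0,\hat\gamma_{0:k-1})$. This is the value of $\hat\theta$ on $[t_k,t_{k+1})$.
\end{itemize}
Since $z_t$ depends only on the four controls on $[0,t)$, the rules define $\theta$ and $\hat c$ by induction over $\pi\cup\pi_0$, for every $\gamma\in\cV$. The action $\theta_j$ is a measurable function of $(\omega,\zeta_1,\gamma|_{[0,s_j)})$. It depends on $\omega$ only through rule (c) at times $t_k<s_j$, hence in a $\sG^1_{s_j}$-measurable way. Thus the rules define a strategy $\alpha\in\cA_\pi$, which does not depend on $\beta$.

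From now on, $(\theta,\gamma)=c^{\alpha,\beta}$.

\textbf{Step 2.} We prove (i). Discard rule (c), and regard $\hat\theta_0,\dots,\hat\theta_{k-1}\in\Theta_0$ as arbitrary inputs. Rules (a) and (b), formula \eqref{z}, and the relation $\gamma=\beta(\omega,\zeta_2,\theta)$ determine $\theta,\gamma,\hat\gamma$ on $[0,t_k)$. This follows by induction over the union of $\pi$, $\pi_0$ and the partition of $\beta$. They then determine $z_{t_k}$ and $\hat\gamma_k$.

In this computation, $\omega$ enters only through $\beta$ on $[0,t_k)$, and $\zeta^0$ does not enter at all. Consequently
\[
\hat\gamma_k=\hat\beta_k\big(\omega,(\zeta_2,\kappa,\lambda),\hat\theta_{0:k-1}\big),
\]
with a map $\hat\beta_k$ that is measurable for the product of $\sG^2_{t_k}$ and the Borel sets of the device $(\zeta_2,\kappa,\lambda)$. So $\hat\beta$ is a strategy of player II in the finite game. The variables $\omega$, $\zeta^0$ and $(\zeta_2,\kappa,\lambda)$ are independent. Restoring rule (c), we see that $\hat c$ is the outcome of $(\alpha^0,\hat\beta)$ with these devices.

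\textbf{Step 3.} We derive a pathwise bound for $z$. The path $z$ is $2$-Lipschitz, and $|z_t|\le2T$. Moreover,
\begin{equation}\label{energy}
|z_t|^2=2\int_0^t(a_s+\hat a_s)\,ds,
\end{equation}
where
\[
a_s=\langle z_s,\varphi(\theta_s,\gamma_s)\rangle-H(z_s),\qquad
\hat a_s=H(z_s)-\langle z_s,\varphi(\hat\theta_s,\hat\gamma_s)\rangle.
\]
If \eqref{isaacs} holds, put $\Delta_j=0$. Otherwise $\gamma$ has a constant value $\gamma_j$ on $[s_j,s_{j+1})$, and we put
\[
\Delta_j=\big\langle z_{s_j},\,\varphi(\theta_j,\gamma_j)-\varphi(\mu(z_{s_j}),\gamma_j)\big\rangle.
\]
In both cases, put
\[
\hat\Delta_k=\big\langle z_{t_k},\,\varphi(\hat\theta_k,\nu(z_{t_k}))-\varphi(\hat\theta_k,\hat\gamma_k)\big\rangle.
\]
For $s\in[s_j,s_{j+1})$, replacing $z_s$ by $z_{s_j}$ changes $a_s$ by at most $4|\pi|$. Hence \eqref{aim1} gives
\[
a_s\le\Delta_j+2T\eta+4|\pi|.
\]
Under \eqref{isaacs} this holds whatever $\gamma_s$ is, because $\mu(z_{s_j})$ is the Dirac mass at $\theta_j$. In the same way, \eqref{aim2} gives, for $s\in[t_k,t_{k+1})$,
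\[
\hat a_s\le\hat\Delta_k+2T\eta+4|\pi_0|.
\]
Let $M_t$ and $\hat M_t$ be the integrals over $[0,t]$ of the step functions with values $\Delta_j$ on $[s_j,s_{j+1})$ and $\hat\Delta_k$ on $[t_k,t_{k+1})$. With $\delta=|\pi|+|\pi_0|$, identity \eqref{energy} yields
\begin{equation}\label{pathwise}
\sup_t|z_t|^2\le8T^2\eta+8T\delta+2\sup_t|M_t|+2\sup_t|\hat M_t|.
\end{equation}

\textbf{Step 4.} We prove (ii). Set $S=E\sup_t|z_t|^2$, which is finite and equals the left side of (ii). Let
\begin{align*}
\sK_j&=\sF\vee\sigma(\zeta_2,\zeta^0,\lambda,\kappa_0,\dots,\kappa_{j-1}),\\
\hat\sK_k&=\sF\vee\sigma(\zeta_2,\zeta^0,\kappa,\lambda_0,\dots,\lambda_{k-1}).
\end{align*}
If $\beta\in\cM_\pi$, then $z_{s_j}$ and $\gamma_j$ are $\sK_j$-measurable. The action $\theta_j$ is $\sK_{j+1}$-measurable, and its conditional law given $\sK_j$ is $\mu(z_{s_j})$. Hence $(\Delta_j)$ is a martingale difference sequence; under \eqref{isaacs} this is trivial. Similarly, $z_{t_k}$ and $\hat\theta_k$ are $\hat\sK_k$-measurable, and $\hat\gamma_k$ has conditional law $\nu(z_{t_k})$ given $\hat\sK_k$. So $(\hat\Delta_k)$ is a martingale difference sequence for $(\hat\sK_k)$.

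The process $M$ is the linear interpolation of the martingale $(M_{s_j})_j$, and $|\Delta_j|\le2|z_{s_j}|$. By Doob's inequality,
\[
E\sup_t|M_t|^2\le4\sum_j(s_{j+1}-s_j)^2\,E\Delta_j^2\le16T|\pi|S.
\]
Likewise, $E\sup_t|\hat M_t|^2\le16T|\pi_0|S$. Taking expectations in \eqref{pathwise}, we obtain
\[
S\le8T^2\eta+8T\delta+8\sqrt{2T\delta S}\le8T^2\eta+72T\delta+\frac S2,
\]
which is (ii). The construction does not involve the payoff, so it applies equally with the players exchanged.
\end{proof}

\begin{rmk}
The real opponent may learn about the information of player I by watching $\theta$. Step 2 shows that all of this could also be learned by watching $\hat\theta$ in the finite game, and an optimal $\alpha^0$ already allows for that. This is why no relation between the two filtrations is needed.
\end{rmk}

\section{Existence of the value}

\subsection{The limit value and the game in continuous time}

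\begin{thm}\label{thm-main}
Let \textbf{(A1)} hold, and let $\{\sG^1_t\}$ and $\{\sG^2_t\}$ be any subfiltrations of $\{\sF_t\}$.

\smallskip\noindent
(i) There is $V\in\bR$ such that $\underline V_\pi\to V$ and $\overline V_\pi\to V$ as $|\pi|\to0$.

\smallskip\noindent
(ii) If \textbf{(A2)} also holds, then $\underline V=\overline V=V$. Moreover, for each $\eps>0$ and each sufficiently fine partition $\pi$, there are $\alpha^*\in\cA_\pi$ and $\beta^*\in\cM_\pi$, using finitely many actions, such that
\[
J(\alpha^*,\beta)\ge V-\eps\quad\text{for all }\beta\in\cM,\qquad
J(\alpha,\beta^*)\le V+\eps\quad\text{for all }\alpha\in\cA.
\]
\end{thm}

\begin{proof}
Take $\varphi$ as in \eqref{phi}. Fix $\eps>0$, and let $\Psi$ be given by Theorem \ref{thm-approx}.

\textbf{Step 1.} We choose the finite game. For $r>0$, set
\[
\varpi(\omega,r)=\sup\big\{|\Psi(\omega,c)-\Psi(\omega,\tilde c)|:\ \varrho(c,\tilde c)<r\big\}.
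\]
The supremum may be taken over a countable dense subset of $\cC\times\cC$, so $\varpi(\cdot,r)$ is measurable. It is bounded and tends to zero with $r$. Fix $r$ such that $E\,\varpi(\cdot,r)\le\eps/2$. For any $\cC$-valued random variables $c$ and $\hat c$, however they are correlated with $\omega$, Chebyshev's inequality gives
\begin{equation}\label{modulus}
E|\Psi(\omega,c)-\Psi(\omega,\hat c)|\le\frac\eps2+\frac{2\|\Psi\|_\infty}{r^2}\,E\big[\varrho(c,\hat c)^2\big].
\end{equation}
Choose $\eta,\delta_0>0$ such that
\[
\frac{2\|\Psi\|_\infty}{r^2}\big(16T^2\eta+288T\delta_0\big)\le\frac\eps2.
\]
Fix a finite $\eta$-net and a partition $\pi_0$ with $|\pi_0|\le\delta_0$. Let $w,\alpha^0,\beta^0$ be given by Lemma \ref{lem-finite}.

\textbf{Step 2.} We prove (i). Let $|\pi|\le\delta_0$, and let $\alpha^*\in\cA_\pi$ be obtained from $\alpha^0$ by Theorem \ref{thm-mimic}. For $\beta\in\cM_\pi$, let $\hat c$ be as in that theorem. We use in turn \eqref{approx}, estimate \eqref{modulus} with Theorem \ref{thm-mimic}(ii), and Theorem \ref{thm-mimic}(i) with the optimality of $\alpha^0$:
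\begin{equation}\label{guarantee}
J(\alpha^*,\beta)\ge E\,\Psi(\omega,c^{\alpha^*,\beta})-\eps\ge E\,\Psi(\omega,\hat c)-2\eps\ge w-2\eps.
\end{equation}
Symmetrically, $\beta^0$ yields $\beta^*\in\cM_\pi$ with $J(\alpha,\beta^*)\le w+2\eps$ for all $\alpha\in\cA_\pi$. Therefore
\[
w-2\eps\le\underline V_\pi\le\overline V_\pi\le w+2\eps\qquad\text{whenever }|\pi|\le\delta_0.
\]
The number $w$ does not depend on $\pi$. Hence
\[
0\le\limsup_{|\pi|\to0}\overline V_\pi-\liminf_{|\pi|\to0}\underline V_\pi\le4\eps.
\]
As $\eps$ is arbitrary, (i) follows, and $|V-w|\le2\eps$.

\textbf{Step 3.} We prove (ii). Under \textbf{(A2)}, condition \eqref{isaacs} holds. By Theorem \ref{thm-mimic}, inequality \eqref{guarantee} is then valid for every $\beta\in\cM$, and its counterpart for $\beta^*$ is valid for every $\alpha\in\cA$. Thus $\alpha^*$ guarantees at least $V-4\eps$, and $\beta^*$ guarantees at most $V+4\eps$. In particular,
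\[
V-4\eps\le\underline V\le\overline V\le V+4\eps.
\]
Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{rmk}
Assertion (ii) fails without an Isaacs condition. Take $\Theta=\Gamma=\{-1,1\}$, $f=\theta\gamma$, $\Phi=0$ and $h=0$. For $\delta>0$, the rule $\gamma_t=-\theta_{t-\delta}$, with $\gamma=1$ on $[0,\delta)$, belongs to $\cM$. Against a fixed $\alpha$, the resulting control $\theta$ may itself depend on $\delta$. We therefore restrict attention to the simplest comparison, in which player I uses some $\alpha\in\cA_\pi$. Then $\theta$ has at most as many jumps as $\pi$ has points, and $J\to-T$ as $\delta\to0$. On the other hand, $\underline V_\pi=\overline V_\pi=0$ for every $\pi$, by the matching pennies strategies. So no strategy on a grid guarantees $V-\eps$ against all of $\cM$ when $\eps<T$.
\end{rmk}

\begin{rmk}
The proof uses the dynamics only through \eqref{approx}. It thus applies to any payoff that is a limit of regular payoffs, uniformly over the outcomes, with \eqref{isaacs} in place of \textbf{(A2)}.
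\end{rmk}

\subsection{A rate of convergence}

We finally consider games with frequent actions in the sense of \cite{CRRV}, with an arbitrary payoff process and arbitrary filtrations. Let $\Theta$ and $\Gamma$ be finite. Let $g=(g_t)_{t\in[0,T]}$ be a bounded measurable process with values in the Euclidean space $\bR^{\Theta\times\Gamma}$, whose paths are right-continuous and of finite variation. The payoff is
\[
J(\alpha,\beta)=E\int_0^Tg_t(\theta_t,\gamma_t)\,dt.
\]

\begin{thm}\label{thm-rate}
Assume that $K:=|g_T|+\mathrm{Var}_{[0,T]}(g)$ is square integrable. Then the game along each partition $\pi$ has a value $V_\pi$, the limit $V=\lim_{|\pi|\to0}V_\pi$ exists, and
\[
|V_\pi-V|\le12\,\|K\|_{L^2}\sqrt{T|\pi|}.
\]
\end{thm}

\begin{proof}
Take $\sfH=\bR^{\Theta\times\Gamma}$, and let $\varphi(\theta,\gamma)$ be the basis vector indexed by $(\theta,\gamma)$. Put
\[
\Psi(\omega,c)=\int_0^T\langle g_t(\omega),\varphi(c_t)\rangle\,dt,
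\]
so that $J(\alpha,\beta)=E\,\Psi(\omega,c^{\alpha,\beta})$. The pair $(\Theta,\Gamma)$ is a $0$-net, and the game along $\pi$ is the finite game $(\pi,\Theta,\Gamma)$. It has a value by Lemma \ref{lem-finite}.

For $c,\hat c\in\cC$ and $z$ as in \eqref{z}, integration by parts gives
\[
|\Psi(\omega,c)-\Psi(\omega,\hat c)|=\left|\langle g_T,z_T\rangle-\int_{(0,T]}\langle z_t,dg_t\rangle\right|\le K\varrho(c,\hat c).
\]
Apply Theorem \ref{thm-mimic} with $\eta=0$ to an optimal strategy of player I along a second partition $\pi_0$. By the Cauchy--Schwarz inequality,
\[
V_\pi\ge V_{\pi_0}-12\,\|K\|_{L^2}\sqrt{T(|\pi|+|\pi_0|)}.
\]
The same inequality holds with $\pi$ and $\pi_0$ exchanged. So the values form a Cauchy family as the mesh vanishes, and letting $|\pi_0|\to0$ gives the estimate.
\end{proof}

\begin{rmk}
The assumption holds if $g_t$ is a function of a finite-state Markov chain, whatever each player observes about the chain. The exponent $1/2$ cannot be improved. Indeed, if $g$ does not depend on time, $T=1$, and $\pi$ is uniform with $n$ steps, then $V_\pi$ is the value of an $n$-stage repeated game with incomplete information. Zamir \cite{Zamir} gave such a game, with two states and one informed player, whose values tend to zero and are bounded below by a positive multiple of $n^{-1/2}$. For time-independent $g$ and finitely many types, Theorem \ref{thm-rate} also recovers the convergence of the $n$-stage values proved by Mertens and Zamir \cite{MZ}, though not their characterization of the limit.
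\end{rmk}

\begin{appendix}
\section{A minimax theorem and a selection theorem}

The first statement is a special case of Sion's theorem \cite{Sion}.

\begin{thm}\label{thm-sion}
Let $P$ and $Q$ be nonempty compact convex subsets of Hausdorff topological vector spaces. Let $F:P\times Q\to\bR$ be affine and continuous in each variable separately. Then
\[
\max_{p\in P}\min_{q\in Q}F(p,q)=\min_{q\in Q}\max_{p\in P}F(p,q),
\]
and all the extrema are attained.
\end{thm}

The second is a special case of the measurable maximum theorem \cite[Theorem 18.19]{AB}.

\begin{thm}\label{thm-select}
Let $Z$ be a separable metric space, $P$ a nonempty compact metric space, and $F:Z\times P\to\bR$ continuous. Then there is a Borel map $p:Z\to P$ such that $F(z,p(z))=\min_{P}F(z,\cdot)$ for all $z\in Z$.
\end{thm}
\end{appendix}

\end{document}
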